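\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[left=3.5cm,right=3.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\calB}{\mathcal{B}}
\newcommand*{\calH}{\mathcal{H}}
\newcommand*{\calL}{\mathcal{L}}
\newcommand*{\ind}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\PP}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclarePairedDelimiter\norm{\Vert}{\Vert}
\DeclarePairedDelimiter\abs{\vert}{\vert}

\title[Concentration via two independent copies]{Concentration for negatively
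dependent binary random variables via two independent copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bounded-difference inequality of Adamczak and
Polaczyk for measures on the discrete cube with the stochastic covering property
(SCP). The proof is one induction on the dimension, carried out for two
independent copies of the random vector. It needs no martingales and no auxiliary
sampling, and it treats the general, homogeneous and matrix-valued cases at once.
The original constants are recovered for real functions and improved by a factor
of four for matrices.

A second argument with two copies proves the convex distance inequality of the
same authors for Bernoulli variables conditioned on their sum, without Markov
generators or functional inequalities and with the constant $8$ in place of $84$.
\end{abstract}

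\maketitle

\section{Introduction}
Many natural measures on the cube $\calB_n:=\{0,1\}^n$ have negatively dependent
coordinates. Uniform spanning trees, determinantal measures and independent
Bernoulli variables conditioned on their sum are standard examples, and all of
them are strongly Rayleigh in the sense of Borcea, Br\"and\'en and
Liggett~\cite{BBL}. Pemantle and Peres~\cite{PP} observed that such measures have
the \emph{stochastic covering property} (SCP, see Definition~\ref{D:scp}).
Roughly speaking, a change in the value of one coordinate can be absorbed by
changing at most one other coordinate. The aim of this article is to pass from
this property to subgaussian concentration as directly as possible.

\subsection{State of the art}
We write $\pi(f)=\int f\,d\pi$ and call a measure on $\calB_n$
\emph{$k$-homogeneous} if every point of its support has exactly $k$ ones. Given
$\alpha\in\RR_+^n=[0,\infty)^n$, let $\abs{\alpha}$ be its Euclidean norm, let
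$\alpha^\downarrow$ be its non-increasing rearrangement, and put
$d_\alpha(x,y)=\sum_i\alpha_i\ind{\{x_i\ne y_i\}}$.

Pemantle and Peres~\cite{PP} proved subgaussian concentration under the SCP for
functions that are Lipschitz in the unweighted Hamming distance. The first main
result of Adamczak and Polaczyk allows arbitrary weights.

\begin{theorem}[{Adamczak--Polaczyk~\cite[Theorem 2.3]{AP}}]\label{T:AP}
Let $\pi$ be a probability measure on $\calB_n$ with the SCP, let
$\alpha\in\RR_+^n$, and let $f\colon\calB_n\to\RR$ be $1$-Lipschitz with respect
to $d_\alpha$. Then for $t>0$,
\[
 \pi\big(f>\pi(f)+t\big)\le\exp\Big(-\frac{t^2}{8\abs{\alpha}^2}\Big).
\]
For $k$-homogeneous $\pi$ the same bound holds with the denominator
$16\sum_{i=1}^k(\alpha_i^\downarrow)^2$.
\end{theorem}

The proof in~\cite{AP}, which is the simplest earlier one we know, applies the
Azuma--Hoeffding inequality to two different martingales. For the first bound the
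coordinates are exposed in order of decreasing weight. Most of the work goes into
the second bound. There the probability space is enlarged, the $k$ heaviest
coordinates are exposed, and then the remaining ones of the vector are exposed in
a random order, as in~\cite{PP}. The conditional laws in this two-stage filtration
have to be identified and the increments estimated in each stage. The matrix
version \cite[Theorem 2.5]{AP}, with constants $32$ and $64$, also uses Tropp's
matrix Azuma inequality~\cite{Tropp}, which rests on Lieb's concavity theorem.

Among related results, Garbe and Vondr\'ak~\cite{GV} obtain an unweighted bound in
terms of $n$ under the weaker assumption of negative regression, by an adaptive
martingale. Adamczak and Kavvadias~\cite{AK}, building on~\cite{KKS} and~\cite{AP},
prove matrix inequalities of Bernstein type for homogeneous measures with the SCP.
These have a smaller variance parameter, but only exponential decay for large $t$.
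A recent preprint of Ercan~\cite{Ercan} derives subgaussian matrix bounds from
entropy contraction for homogeneous strongly log-concave measures. That class does
not contain all homogeneous measures with the SCP~\cite{CGM}.

The second part of~\cite{AP} deals with conditioned Bernoulli variables, and its
leading result is a convex distance inequality. It is proved by inserting an
explicit coupling into the recursively defined Markov generator of Hermon and
Salez~\cite{HS}, checking a stability condition for this generator, and applying
the entropy method to its modified log-Sobolev inequality.

\subsection{Our contribution}
We prove Theorem~\ref{T:AP} by estimating $\EE e^{f(X)-f(Y)}$, where $X,Y$ are
independent with law $\pi$. If the two copies agree at the heaviest coordinate,
the induction hypothesis applies. The two ways in which they can disagree are
equally likely, so first-order terms cancel, and the Cauchy--Schwarz inequality
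brings us back to the case of agreement. The outcome is one inequality, expressed
through a radius of the support of $\pi$, of which both parts of
Theorem~\ref{T:AP} are special cases. For real functions we use only the
inequalities of Cauchy--Schwarz, Jensen and Markov and the bound
$\cosh u\le e^{u^2/2}$. With the Golden--Thompson inequality the same lines cover
matrices.

Applying the SCP at the heaviest coordinate first is an idea of~\cite{AP}.
Symmetrization is classical, and inductive bounds on a product of two exponential
integrals are familiar from Maurey's property $(\tau)$~\cite{Maurey}. The use of
trace exponentials and the Golden--Thompson inequality for tail bounds goes back
to Ahlswede and Winter~\cite{AW}.

We also give a short proof of the convex distance inequality of~\cite{AP}. It
combines Talagrand's inequality for the uniform measure on the cube~\cite{T88}
with a decomposition that van den Berg and Jonasson~\cite{BJ} used to prove a BK
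inequality. Only the combination is ours, and we include proofs of both
ingredients. The remaining results of~\cite{AP}, on Bernstein-type bounds,
polynomials and stable generators, are not treated here.

\subsection{Organization of the article}
Sections~\ref{S:scp} and~\ref{S:cb} contain the statements for measures with the
SCP and for conditioned Bernoulli variables. Their proofs occupy
Sections~\ref{S:scp-proofs} and~\ref{S:cb-proofs}, which are independent of each
other.

\section{Concentration under the SCP}\label{S:scp}
Let $[n]=\{1,\ldots,n\}$. For a vector $x$ and $S\subset[n]$ we write
$x_S=(x_i)_{i\in S}$ and $x_{>1}=(x_2,\ldots,x_n)$. For binary vectors,
$x\triangleright y$ means that $x$ arises from $y$ by turning at most one zero
into a one. Conditional laws are denoted by $\calL(\,\cdot\mid\cdot\,)$, and
$\calB_0$ is a one-point space.

\begin{definition}[Stochastic covering property~\cite{PP}]\label{D:scp}
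A random vector $X$ in $\calB_n$, or its law, has the SCP if the following holds.
Whenever $S\subset[n]$ and $u\triangleright v$ are values taken by $X_S$ with
positive probability, one can couple $U\sim\calL(X_{S^c}\mid X_S=u)$ and
$V\sim\calL(X_{S^c}\mid X_S=v)$ so that $V\triangleright U$ almost surely.
\end{definition}

The property does not depend on the order of the coordinates. It passes from $X$
to $\calL(X_{>1}\mid X_1=a)$ whenever $\PP(X_1=a)>0$, as one sees by taking sets
$S$ that contain $1$.

Let $\calH_d$ be the space of Hermitian $d\times d$ matrices, with operator norm
$\norm{\cdot}$ and largest eigenvalue $\lambda_{\max}$. Real functions correspond
to $d=1$. Our main result reads as follows.

\begin{theorem}\label{T:main}
Let $\pi$ be a probability measure on $\calB_n$ with the SCP, and let
$\alpha\in\RR_+^n$ and $f\colon\calB_n\to\calH_d$ satisfy
\begin{equation}\label{eq:Lipschitz}
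 \norm{f(x)-f(y)}\le d_\alpha(x,y)\quad\text{for all }x,y\in\calB_n.
\end{equation}
Suppose that $z\in[0,1]^n$ and $r>0$ are such that
\begin{equation}\label{eq:radius}
 \sum_{i=1}^n\alpha_i^2\abs{x_i-z_i}\le r\quad\text{for all }x\in\supp\pi.
\end{equation}
Then for $t>0$,
\[
 \pi\big(\lambda_{\max}(f-\pi(f))>t\big)\le d\exp\Big(-\frac{t^2}{16r}\Big).
\]
\end{theorem}

\begin{remark}\label{R:recover}
Condition~\eqref{eq:radius} always holds with $z=(\frac12,\ldots,\frac12)$ and
$r=\frac12\abs{\alpha}^2$. If $\pi$ is $k$-homogeneous, it holds with $z=0$ and
$r=\sum_{i=1}^k(\alpha_i^\downarrow)^2$. (If such a value vanishes, every $r>0$ is
admissible and the tail probability is zero.) For $d=1$ these two choices give
exactly Theorem~\ref{T:AP}. For general $d$ they give \cite[Theorem 2.5]{AP} with
$8$ and $16$ in place of $32$ and $64$. We do not claim that these constants are
optimal.
\end{remark}

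\begin{remark}
The radius $r$ can be much smaller than both parameters in Theorem~\ref{T:AP}. Let
$\pi$ be the law of the uniform spanning tree of the complete graph on $k+1$
vertices, and let $\alpha$ be the indicator of the edges spanned by $m\ge2$ fixed
vertices, where $\binom m2\le k$. Then
$\abs{\alpha}^2=\sum_{i=1}^k(\alpha_i^\downarrow)^2=\binom m2$,
whereas~\eqref{eq:radius} holds with $z=0$ and $r=m-1$.
\end{remark}

\section{Concentration for conditional Bernoullis}\label{S:cb}
For $p\in(0,1)^n$ and $k\in\{0,\ldots,n\}$, let $\pi(p,k)$ be the law of
independent Bernoulli variables with means $p_1,\ldots,p_n$, conditioned to have
sum $k$. Talagrand's convex distance from $x\in\calB_n$ to a nonempty set
$A\subset\calB_n$ is
\[
 d_T(x,A)=\sup_{\alpha\in\RR_+^n,\ \abs{\alpha}\le1}\ \min_{y\in A}d_\alpha(x,y).
\]
The next statement is \cite[Theorem 3.1]{AP} with $8$ in place of
$84$.\footnote{The exponential is missing from the display in the arXiv version of
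that theorem. It appears in the abstract formulation in \cite[Section 4]{AP}, from
which the theorem is deduced.}

\begin{theorem}\label{T:convex}
Let $\pi=\pi(p,k)$. Every nonempty set $A\subset\calB_n$ satisfies
\[
 \pi(A)\,\pi\Big(\exp\big(d_T^2(\cdot,A)/8\big)\Big)\le1.
\]
\end{theorem}

\section{Proofs of the results of Section~\ref{S:scp}}\label{S:scp-proofs}
The Golden--Thompson inequality (see \cite[Section IX.3]{Bhatia}) states that
\begin{equation}\label{eq:GT}
 \tr e^{A+B}\le\tr(e^Ae^B)\quad\text{for all }A,B\in\calH_d.
\end{equation}
Together with the Cauchy--Schwarz inequality it gives
$\tr e^{(A+B)/2}\le(\tr e^A\tr e^B)^{1/2}$, so the continuous function
$A\mapsto\tr e^A$ is convex. For $d=1$, \eqref{eq:GT} is an identity, and a reader
interested only in Theorem~\ref{T:AP} may ignore all the traces below.

\begin{lemma}\label{L:two-copies}
Let $X,Y$ be independent with a common law $\pi$ that has the SCP.
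If~\eqref{eq:Lipschitz} holds, and~\eqref{eq:radius} holds for some $z\in[0,1]^n$
and $r\ge0$, then
\[
 \EE\tr e^{f(X)-f(Y)}\le de^{4r}.
\]
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $s>0$. By Markov's inequality, Jensen's inequality with respect to $Y$, and
Lemma~\ref{L:two-copies} applied to $sf$, $s\alpha$ and $s^2r$,
\begin{align*}
 \pi\big(\lambda_{\max}(f-\pi(f))>t\big)
 &\le e^{-st}\EE\tr e^{s(f(X)-\pi(f))}\\
 &\le e^{-st}\EE\tr e^{s(f(X)-f(Y))}\le de^{-st+4s^2r}.
\end{align*}
Take $s=t/(8r)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:two-copies}]
We use induction on $n$. For $n=0$ the left-hand side equals $d$. Let $n\ge1$ and
relabel the coordinates so that $\alpha_1=\max_i\alpha_i$. For values $a,b$ taken
by $X_1$ with positive probability, put
\[
 \Phi_{ab}=\EE\big[\tr e^{f(X)-f(Y)}\bigm| X_1=a,\ Y_1=b\big].
\]
Given $X_1=Y_1=a$, the vectors $X_{>1}$ and $Y_{>1}$ are independent. Their common
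law has the SCP and satisfies~\eqref{eq:radius} with $\alpha_{>1}$, $z_{>1}$ and
$r-\alpha_1^2\abs{a-z_1}\ge0$. The induction hypothesis for $f(a,\cdot)$ gives
\begin{equation}\label{eq:agree}
 \Phi_{aa}\le d\exp\big(4r-4\alpha_1^2\abs{a-z_1}\big)\le de^{4r}.
\end{equation}
This settles the case of almost surely constant $X_1$, so assume that
$q:=\PP(X_1=1)\in(0,1)$.

By the SCP with $S=\{1\}$, there are vectors $X^{(a)}\sim\calL(X\mid X_1=a)$,
$a=0,1$, which differ in the first coordinate and in at most one other. Thus
$U_a:=f(X^{(a)})$ satisfy $\norm{U_1-U_0}\le2\alpha_1$. If $(V_0,V_1)$ is an
independent copy of $(U_0,U_1)$, then $\Phi_{ab}=\EE\tr e^{U_a-V_b}$. Set
\[
 A=\frac{U_0-V_0}{2},\qquad B=\frac{U_1-V_1}{2},\qquad
 H=\frac{(U_1-U_0)+(V_1-V_0)}{2}.
\]
Then $U_1-V_0=A+B+H$ and $U_0-V_1=A+B-H$. Moreover $\norm{H}\le2\alpha_1$, so
$\norm{\cosh H}\le e^{2\alpha_1^2}$. We use~\eqref{eq:GT}, this bound,
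\eqref{eq:GT} again, and the Cauchy--Schwarz inequality for the inner product
$(P,Q)\mapsto\EE\tr(PQ)$:
\begin{align*}
 \frac{\Phi_{10}+\Phi_{01}}{2}
 &\le\EE\tr\big(e^{A+B}\cosh H\big)
 \le e^{2\alpha_1^2}\EE\tr e^{A+B}\\
 &\le e^{2\alpha_1^2}\EE\tr\big(e^Ae^B\big)
 \le e^{2\alpha_1^2}\sqrt{\Phi_{00}\Phi_{11}}
 \le de^{4r}.
\end{align*}
The last step follows from~\eqref{eq:agree}, because $\abs{0-z_1}+\abs{1-z_1}=1$.
Hence
\[
 \EE\tr e^{f(X)-f(Y)}
 =(1-q)^2\,\Phi_{00}+q^2\,\Phi_{11}+2q(1-q)\,\frac{\Phi_{10}+\Phi_{01}}{2}
\]
is a convex combination of three numbers, none of which exceeds $de^{4r}$.
\end{proof}

\section{Proofs of the results of Section~\ref{S:cb}}\label{S:cb-proofs}
Let $D(x,A)$ be the Euclidean distance from $x$ to $\conv A$. If
$u=\sum_{y\in A}t_yy$ is a convex combination, $x\in\calB_n$, and
$\alpha\in\RR_+^n$ has $\abs{\alpha}\le1$, then
\[
 \min_{y\in A}d_\alpha(x,y)\le\sum_{y\in A}t_yd_\alpha(x,y)
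 =\sum_i\alpha_i\abs{x_i-u_i}\le\abs{x-u}.
\]
So $d_T\le D$, and we may work with $D$. We reduce Theorem~\ref{T:convex} to the
following classical fact about the uniform measure $\mu_m$ on $\calB_m$, which is
proved at the end of the section.

\begin{lemma}[Talagrand~\cite{T88}]\label{L:cube}
If $A\subset\calB_m$ is nonempty, then
$\mu_m(A)\,\mu_m\big(e^{D^2(\cdot,A)/2}\big)\le1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:convex}]
Let $X,Y$ be independent with law $\pi$. We decompose their joint law as
in~\cite{BJ}. The sets $\{i\colon X_i>Y_i\}$ and $\{i\colon X_i<Y_i\}$ have equal
size. Given $(X,Y)$, let $M$ be a uniformly random perfect matching between them,
recorded as a set of \emph{unordered} pairs.

Fix an event $E=\{X+Y=s,\ M=\mathfrak m\}$ of positive probability, let $m$ be the
number of pairs in $\mathfrak m$, and put
\[
 Q=\big\{x\in\calB_n\colon x_i=s_i/2\text{ if }s_i\ne1,\quad
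 x_i+x_j=1\text{ if }\{i,j\}\in\mathfrak m\big\}.
\]
On $E$ we have $X\in Q$. Every $x\in Q$ has $\frac12\sum_is_i=k$ ones, and
$x\mapsto s-x$ is a bijection of $Q$. For vectors with $k$ ones,
$\pi(x)=c\prod_iw_i^{x_i}$, where $w_i=p_i/(1-p_i)$ and $c$ is a normalizing
constant. Therefore, for $x\in Q$,
\[
 \PP(\{X=x\}\cap E)=\frac{\pi(x)\pi(s-x)}{m!}=\frac{c^2}{m!}\prod_iw_i^{s_i},
\]
which does not depend on $x$. Given $E$, each of $X$ and $Y=s-X$ thus has the
uniform law $\nu$ on $Q$.

Choosing one coordinate from each pair identifies $Q$ with the image of $\calB_m$
under an affine map $\RR^m\to\RR^n$ that multiplies distances by $\sqrt2$. If
$A\cap Q\neq\emptyset$, then $D(\cdot,A)\le D(\cdot,A\cap Q)$, and
Lemma~\ref{L:cube} gives
\[
 \nu(A)\,\nu\big(e^{D^2(\cdot,A)/4}\big)\le1.
\]
This is trivially true if $A\cap Q=\emptyset$. By the Cauchy--Schwarz inequality,
\[
 \EE\big[\ind{A}(Y)\,e^{D^2(X,A)/8}\bigm|E\big]
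 \le\Big(\nu(A)\,\nu\big(e^{D^2(\cdot,A)/4}\big)\Big)^{1/2}\le1.
\]
Averaging over the events $E$ and using the independence of $X$ and $Y$, we obtain
$\pi(A)\,\pi\big(e^{D^2(\cdot,A)/8}\big)\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:cube}]
We follow Talagrand's induction on $m$, the case $m=0$ being trivial. For $b=0,1$
let $A_b=\{y\in\calB_{m-1}\colon(b,y)\in A\}$ and $a_b=\mu_{m-1}(A_b)$. By
symmetry we may assume that $a_0\ge a_1$. Then $a_0>0$ and $a_1=(1-\theta)a_0$ for
some $\theta\in[0,1]$. If $u_b\in\conv A_b$, then $(0,u_0)$ and
$\theta(0,u_0)+(1-\theta)(1,u_1)$ lie in $\conv A$. By convexity of
$\abs{\cdot}^2$,
\begin{align*}
 D^2((0,y),A)&\le D^2(y,A_0),\\
 D^2((1,y),A)&\le\theta^2+\theta D^2(y,A_0)+(1-\theta)D^2(y,A_1).
\end{align*}
When $\theta=1$, the terms involving $A_1$ are omitted and $0^0=1$ below.

By the induction hypothesis, the average of $e^{D^2(\cdot,A)/2}$ over the face
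$\{x_1=0\}$ is at most $1/a_0$. By H\"older's inequality and the induction
hypothesis, its average over $\{x_1=1\}$ is at most
\[
 e^{\theta^2/2}a_0^{-\theta}a_1^{-(1-\theta)}
 =\frac{e^{\theta^2/2}(1-\theta)^{-(1-\theta)}}{a_0}\le\frac{e^\theta}{a_0},
\]
since $-(1-\theta)\log(1-\theta)=\theta-\sum_{j\ge2}\frac{\theta^j}{j(j-1)}
\le\theta-\theta^2/2$. As $\mu_m(A)=(2-\theta)a_0/2$, we arrive at
\[
 \mu_m(A)\,\mu_m\big(e^{D^2(\cdot,A)/2}\big)\le\tfrac14(2-\theta)(1+e^\theta).
\]
The right-hand side equals $1$ at $\theta=0$, and its derivative
$\frac14\big((1-\theta)e^\theta-1\big)$ is nonpositive.
\end{proof}

\end{document}
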